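# Quantum dynamics of spin-0 oscillator fields in a cosmological space-time without the small-radius approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of the Klein-Gordon oscillator in the Bonnor-Melvin universe with a cosmological constant has been obtained by replacing $\sin r$ and $\tan r$ by $r$. We treat the full equation. We derive an exact quantization condition and prove that a phase integral counts the levels up to an absolute constant, for all parameter values. At large frequency, the spectrum below a threshold consists of two families, which we give in closed form with error estimates. One is a corrected oscillator ladder. The other is a hydrogen-like series bound to the second axis of the space-time. The small-radius approximation misses this series entirely, including the ground state, whose energy satisfies $E^2=M^2+k^2$ exactly. Above the threshold, the levels obey a quantization rule with a Coulomb phase.

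## 1 Introduction

Wave equations on exact solutions of Einstein's equations show directly how geometry affects a quantum spectrum. Two common ingredients are a magnetized background, such as the universe of Bonnor and Melvin [1, 2], and a relativistic oscillator coupling, such as the Dirac oscillator [3] or the Klein-Gordon oscillator [4].

The homogeneous magnetic universe with cosmological constant $\Lambda>0$ has the line element [5]
$$
ds^2=-dt^2+dz^2+\frac{1}{2\Lambda}\left(dr^2+\alpha^2\sin^2 r\,d\phi^2\right),\qquad 0<r<\pi, \tag{1}
$$
where $0<\alpha\le1$ fixes the angular deficit. The transverse section is a closed surface with two axes, $r=0$ and $r=\pi$. For a particle with mass $M$, frequency $\omega$, axial momentum $k$ and angular number $m$, we write
$$
b=M\omega,\qquad \nu=\frac{|m|}{\alpha},\qquad E=\pm\sqrt{M^2+k^2+2\Lambda\mu}\,. \tag{2}
$$

Scalar particles without the oscillator coupling have been studied in the full geometry by Barbosa and Barros [6], Mustafa and Guvendi [7], and Cruz Neto and Castro [8]. The last two works stress that the radial domain is finite. The free spectrum is $\mu=(n+\nu)(n+\nu+1)$ [8].

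For the oscillator, Ahmed and Bouzenada [9] derived the full radial equation. They then replaced $\sin r$ and $\tan r$ by $r$ and found the levels
$$
\mu\approx c_n:=4b\left(n+1+\frac{\nu}{2}\right),\qquad n=0,1,2,\dots \tag{3}
$$
This small-radius, or conical, approximation is also used with additional potentials [10, 11]. We know of no solution of the full oscillator equation and no estimate of the error in (3).

Our aim is to supply both. We find that the spectrum changes character at the threshold $\mu=\pi^2b^2$, and we prove four results:

1. An exact quantization condition, (10), and the exact ground state.
2. A level count, (15), with an error bounded independently of all parameters. At the threshold, (3) misses a number of levels that grows like $b^{1/4}$.
3. The complete spectrum below any fixed fraction of the threshold at large $b$, (23)–(24), with error $O(1)$ against a ladder spacing of $4b$.
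4. A quantization rule above the threshold, (28), with an error that tends to zero.

Section 2 contains the first two results and Section 3 the last two. Section 4 gives our conclusions. We set $\hbar=c=G=1$.

## 2 Dynamics of oscillator fields in the full cosmological space-time background

The oscillator equation of [9] is
$$
\frac{1}{\sqrt{-g}}(\partial_\rho+M\omega X_\rho)\sqrt{-g}\,g^{\rho\sigma}(\partial_\sigma-M\omega X_\sigma)\Psi=M^2\Psi,\qquad X_\rho\,dx^\rho=r\,dr .
$$
With $\Psi=e^{-iEt+im\phi+ikz}\psi(r)$ it becomes
$$
H\psi:=-\psi''-\cot r\,\psi'+\left[\frac{\nu^2}{\sin^2r}+b+br\cot r+b^2r^2\right]\psi=\mu\psi. \tag{4}
$$
For $u=\sqrt{\sin r}\,\psi$ this reads
$$
-u''+Vu=\mu u,\qquad V=\frac{\nu^2-\frac14}{\sin^2r}-\frac14+b(1+r\cot r)+b^2r^2. \tag{5}
$$
Throughout, $x=\pi-r$. Near the second axis $br\cot r\simeq-\pi b/x$, which is an attractive Coulomb potential.

As in the free case [8], we use the Friedrichs extension. It selects the regular solutions $\psi\sim r^\nu$ and $\psi\sim x^\nu$ [12]. Its quadratic form is
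$$
\int_0^\pi\left(|\psi'-br\psi|^2+\frac{\nu^2|\psi|^2}{\sin^2r}\right)\sin r\,dr\ \ge0 .
$$
Since $br$ is bounded, the form norm is equivalent to that at $b=0$, so the spectrum is discrete. The eigenvalues $0\le\mu_0<\mu_1<\cdots$ are simple, and the $n$-th eigenfunction has $n$ zeros in $(0,\pi)$ [13]. Let $N(\mu)$ be the number of eigenvalues below $\mu$.

We often use the Liouville transformation [14]. If $y(r)$ is smooth with $y'>0$, the substitution $u=y'^{-1/2}w(y)$ turns (5) into
$$
-w_{yy}+\frac{V-\mu-y'^{1/2}(y'^{-1/2})''}{y'^2}\,w=0. \tag{6}
$$
It also preserves the corresponding quadratic forms on compactly supported functions.

The letter $C$ denotes constants that may change from line to line. The notation $F\asymp G$ means that $F/G$ lies between two positive constants.

### 2.1 Exact Eigenvalue Solution

For $|r|<\pi$, with $f_l=2\zeta(2l)/\pi^{2l}$, we have
$$
f(r):=1-r\cot r=\sum_{l\ge1}f_lr^{2l},\qquad \frac{r^2}{\sin^2r}=1+\sum_{l\ge1}(2l-1)f_lr^{2l}. \tag{7}
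$$
These series give the coefficients in $r^2V(r)=\sum v_lr^l$ and $x^2V(\pi-x)=\sum\tilde v_lx^l$ explicitly. The regular solutions at the two axes are
$$
u_0=\sum_{i\ge0}a_ir^{i+\nu+1/2},\qquad u_\pi=\sum_{i\ge0}\tilde a_ix^{i+\nu+1/2},
$$
where
$$
i(i+2\nu)a_i=\sum_{l=1}^iv_la_{i-l}-\mu a_{i-2},\qquad a_0=1,\quad a_{-1}=0, \tag{8}
$$
and $\tilde a_i$ obeys the same recurrence with $\tilde v_l$. By Frobenius' theorem, both series converge on all of $(0,\pi)$, locally uniformly in $\mu$. The eigenvalues are the zeros of their Wronskian, which we evaluate at $r=\pi/2$.

For the lowest level, put $c=b/(2\nu+1)$ and $\varphi=\sin^\nu r\,e^{cr^2/2}$. The terms in $r\cot r$ cancel, leaving
$$
H\varphi=\left[\nu(\nu+1)+b-c+(b^2-c^2)r^2\right]\varphi. \tag{9}
$$
The function $\varphi$ is positive and lies in the domain of $H$. Taking the scalar product with the positive lowest eigenfunction shows that $\mu_0$ lies between the extreme values of the bracket. This proves the following.

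**Result 1.** *For all $b,\nu\ge0$, the levels are exactly the zeros of the entire function*
$$
D(\mu)=\sum_{i,l\ge0}(i+l+2\nu+1)\,a_i\tilde a_l\left(\frac\pi2\right)^{i+l}, \tag{10}
$$
*with eigenfunctions $u_0/\sqrt{\sin r}$. Moreover,*
$$
0\le\mu_0-\nu(\nu+1)-\frac{2\nu b}{2\nu+1}\le\frac{4\pi^2b^2\nu(\nu+1)}{(2\nu+1)^2}. \tag{11}
$$
*The ground state has $m=0$, $\psi=e^{M\omega r^2/2}$ and $E^2=M^2+k^2$.*

The ground-state energy is independent of $\omega$, $\alpha$ and $\Lambda$. For $b>0$ it lies below every level in (3), and its wave function is largest on the second axis.

The approximation can also fail for $m\ne0$. For the values $M=m=1$ and $\omega=\alpha=\frac12$ plotted in [9], Eq. (3) gives $c_0=4$, whereas (11) gives $\mu_0\ge6.4$.

### 2.2 Uniform Eigenvalue Count

Define the phase integral with Langer's correction [15]:
$$
I(\mu)=\int_0^\pi\sqrt{\max(q,0)}\,dr,\qquad q=\mu-b-br\cot r-b^2r^2-\frac{\nu^2}{\sin^2r}. \tag{12}
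$$
Then $\mu-V=q+\frac14+\frac1{4\sin^2r}$. Bohr-Sommerfeld theorems for a fixed smooth well, such as [16], do not give uniform estimates here, because turning points can merge with each other and with the axes. We instead use the complex zeros of $q$. Up to and including Result 2, all constants are absolute.

By Sturm comparison with the neighbouring eigenfunctions, $N(\mu)$ differs by at most 2 from the number of zeros of any nontrivial real solution $u$ of (5). We count these zeros.

*Step 1: factorization.* The function $Q=q\sin^2r$ lies in the span of $1$, $\sin^2r$, $r^2\sin^2r$ and $r\sin2r$. It satisfies $Q(0)=Q(\pi)=-\nu^2\le0$.

In the variable $\rho=\ln\tan(r/2)$, Eq. (4) reads $\psi_{\rho\rho}+Q\psi=0$. An interval on which $Q\le0$ therefore contains at most one zero of $u$, and it contributes nothing to $I$. In particular we may assume $Q\not\equiv0$.

Let $z_1,\dots,z_J$ be the zeros of $Q$ in the complex disc $|r|\le8$, with multiplicity, and write
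$$Q=G\prod_{i=1}^J(r-z_i).$$
Let $z_*$ maximize $|Q|$ on $|r|\le4$. All norms on a finite-dimensional space are equivalent, so $|Q|\le C|Q(z_*)|$ on $|r|\le40$. Jensen's formula centred at $z_*$ gives $J\le C$, and the maximum principle gives $|G|\le C|G(z_*)|$ on $|r|\le40$.

The function $\ln(C|G(z_*)|/|G|)$ is thus nonnegative and harmonic in $|r|<8$, and equals $\ln C$ at $z_*$. Harnack's inequality and interior derivative estimates give, on $[0,\pi]$,
$$
|G|\asymp|G(z_*)|,\qquad |(\ln|G|)'|+|(\ln|G|)''|\le C. \tag{13}
$$

*Step 2: a local scale.* Cut $(0,\pi)$ at $\pi/2$, at the points $\operatorname{Re}z_i$, and wherever the nearest zero changes. This produces at most $C$ intervals. Consider one on which $Q>0$. Call its nearest zero $z_1$ and its nearer axis $e\in\{0,\pi\}$, and put
$$d=|r-z_1|,\qquad s=|r-\operatorname{Re}z_1|.$$
Since $Q(e)\le0<Q(r)$, there is a real zero between $e$ and $r$, possibly at $e$. Hence $s\le d\le|r-e|\le\pi/2$.

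Any point $a$ with $|r-a|\ge d$ satisfies $|r-a|\asymp\max(d,|a-z_1|)$. Applying this to $e$ and to every $z_i$ gives
$$
d\sqrt q\asymp F(d):=\frac{|G(z_*)|^{1/2}\,d}{\max(d,|e-z_1|)}\prod_{i=1}^J\max(d,|z_i-z_1|)^{1/2}.
$$
The factor $i=1$ equals $\sqrt d$, so $F(d)/\sqrt d$ is positive and nondecreasing on $(0,\infty)$. Define $d_*$ by $F(d_*)=1$. Then
$$
q\le\frac{C}{d\,d_*}\quad(d\le d_*),\qquad q\ge\frac{1}{C\,d\,d_*}\quad(d\ge d_*). \tag{14}
$$
Since $d$ is monotone on our interval, each case describes a subinterval.

*Step 3: the part $d\le d_*$.* Here $s\le\ell:=\min(d_*,\pi/2)$ and $q\le C/(s\ell)$. The contribution to $I$ is therefore bounded. Since $1/\sin^2r\le|r-e|^{-2}+1$, we also have
$$\mu-V\le\frac1{4s^2}+\frac{C}{s\ell}.$$
Sturm comparison with $\sqrt s\,J_0(2\sqrt{Cs/\ell})$ on $0<s\le\ell$ shows that $u$ has a bounded number of zeros here.

*Step 4: the part $d\ge d_*$.* By (13), $|(\ln q)'|\le C/d$ and $|(\ln q)''|\le C/d^2$. Taking $y'=\sqrt q$ in (6) gives
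$$w_{yy}+(1+\epsilon)w=0,\qquad |\epsilon|\le \frac{C}{d^2q}.$$
By (14),
$$
\int|\epsilon|\,dy\le C\int_0^\infty\frac{d_*^{1/2}\,ds}{\max(s,d_*)^{3/2}}=3C.
$$
The Prüfer angle, defined by $\tan\theta=w/w_y$, obeys $\theta_y=1+\epsilon\sin^2\theta$. The number of zeros on this part is therefore $\pi^{-1}\int\sqrt q\,dr+O(1)$.

Adding the intervals proves the following.

**Result 2.** *There is an absolute constant $C$ such that, for all $b,\nu\ge0$ and all real $\mu$,*
$$
\left|N(\mu)-\frac{I(\mu)}{\pi}\right|\le C. \tag{15}
$$
*In particular, $I(\mu_n)=\pi n+O(1)$ uniformly in $n$, $m$, $\alpha$ and $M\omega$.*

We now evaluate (15) at $\mu=\pi^2b^2$, for fixed $\nu$ and large $b$. Put $q_0=q+\nu^2/\sin^2r$. On $0<x<\pi$,
$$q_0=\left(2\pi b^2x+\frac{\pi b}{x}\right)(1+O(x)),\qquad q_0\asymp b^2x+\frac bx.$$
Replacing $q$ by $q_0$ changes the integrand of $I$ by at most $\min\{\sqrt{q_0},\ \nu^2/(\sqrt{q_0}\sin^2r)\}$. This has integral $O(1)$, as one sees by splitting at distance $1/b$ from each axis.

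Writing a difference of square roots as a quotient gives
$$
\sqrt{q_0}-b\sqrt{\pi^2-r^2}=\Delta(x)(1+O(x)),\qquad \Delta=\sqrt{2\pi b^2x+\pi b/x}-\sqrt{2\pi b^2x}\le Cx^{-3/2}.
$$
Hence $I=\pi^3b/4+\int_0^\infty\Delta\,dx+O(1)$. Substitute $x=s/\sqrt{2b}$ and use
$$\int_0^\infty\left(\sqrt{s+1/s}-\sqrt s\right)ds=\frac{1}{\sqrt2}\,\mathrm B\!\left(\tfrac14,\tfrac32\right)=\frac{\Gamma(1/4)^2}{3\sqrt\pi}.$$
We obtain
$$
N(\pi^2b^2)=\frac{\pi^2b}{4}+\frac{\Gamma(1/4)^2}{3\pi}\left(\frac b2\right)^{1/4}+O(1). \tag{16}
$$
The ladder (3) accounts only for the first term. In every angular sector, the number of levels it misses is unbounded as $b\to\infty$.

## 3 Closed-form energy levels of oscillator fields in cosmological space-time background

In this section $\nu$ is fixed, and constants may depend on it.

### 3.1 Eigenvalue Solution below the Threshold

Fix $0<R_0<R_1<\pi$ and choose $R_0<R'<R_1<r_1<r_2<\pi$. Constants may also depend on these radii. We take $b$ large and $0\le\mu\le R'^2b^2+O(1)$.

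*Step 1: separating the axes.* For an interval $\mathcal J$, let $N_{\mathcal J}(\mu)$ be the largest dimension of a subspace of $C_c^\infty(\mathcal J)$ on which $\int(|u'|^2+(V-\mu)|u|^2)\,dr$ is negative definite. Then
$$
N_{(0,r_1)}(\mu)+N_{(r_1,\pi)}(\mu)\le N(\mu)\le N_{(0,r_2)}(\mu+C)+N_{(r_1,\pi)}(\mu+C). \tag{17}
$$
The first inequality is the min-max principle. The second is IMS localization [17]. Take fixed smooth cutoffs with $\chi_1^2+\chi_2^2=1$ that vary only inside $(r_1,r_2)$. The forms of $\chi_1u$ and $\chi_2u$ add up to the form of $u$ plus $\int(\chi_1'^2+\chi_2'^2)|u|^2dr$, which gives the bound.

*Step 2: the first axis.* We map the equation onto the conical one, following the comparison-equation idea of Miller and Good [18]. The conical potential
$$V_c(y)=\frac{\nu^2-\frac14}{y^2}+b^2y^2+2b$$
has the eigenvalues $c_n$ on the half-line. On $(0,r_2]$ we have $V=V_c-bf+O(1)$.

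Put $R=\sqrt\mu/b$ and $L\sigma=2(R^2-r^2)\sigma'-2r\sigma$. Define polynomials by
$$
\sigma_0=0,\qquad \sigma_l=\frac{r^{2l-1}}{4l}+\left(1-\frac1{2l}\right)R^2\sigma_{l-1}.
$$
Induction gives $L\sigma_l=4^{-l}\binom{2l}{l}R^{2l}-r^{2l}$. It also shows that $\sigma_l$ is homogeneous of degree $2l-1$ in $(r,R)$, with nonnegative coefficients whose sum is at most $\frac12$.

Therefore $\sigma=-\sum_lf_l\sigma_l$ is analytic for $|r|,|R|<\pi$ and odd in $r$. It satisfies $L\sigma=f-S(R)$, where
$$
S(R)=\sum_{l\ge1}f_l\,4^{-l}\binom{2l}{l}R^{2l}=2\sum_{i\ge1}\left[\left(1-\frac{R^2}{i^2\pi^2}\right)^{-1/2}-1\right]. \tag{18}
$$

Take $y=r+\sigma/b$. Since $\sigma$ is odd, $(y'/y)^2=r^{-2}+O(1/b)$. Expanding in $1/b$ gives, uniformly on $(0,r_2]$,
$$
y'^2\left[V_c(y)-\mu-bS\right]=V_c(r)-\mu-b(L\sigma+S)+O(1)=V(r)-\mu+O(1). \tag{19}
$$
The derivative term in (6) is $O(1/b)$. Up to a bounded potential, the problem on $(0,r_i)$ is thus the conical problem on $(0,y(r_i))$ at the energy
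$$T(\mu)=\mu+bS(\sqrt\mu/b).$$

On $(R_1,\infty)$ we have $V_c>T(\mu)+C$. Applying the splitting (17) to $V_c$ therefore allows us to replace $(0,y(r_i))$ by the half-line, at the cost of an $O(1)$ shift in energy. For $i=1,2$,
$$
\#\{n:c_n<T(\mu)-C\}\le N_{(0,r_i)}(\mu)\le\#\{n:c_n<T(\mu)+C\}. \tag{20}
$$
Finally, $T'=1+O(1/b)$, and $A_n:=c_n-bS(\sqrt{c_n}/b)$ satisfies $T(A_n)=c_n+O(1)$. So (20) counts the numbers $A_n$ below $\mu+O(1)$.

*Step 3: the second axis.* On $(r_1,\pi)$, now put $y=\pi bx$. Then
$$
-\frac{d^2}{dr^2}+V=\pi^2b^2(1+h)+2b(1-y)+O(1+y^2),\qquad h=-\frac{d^2}{dy^2}+\frac{\nu^2-\frac14}{y^2}-\frac1y. \tag{21}
$$
The negative eigenvalues of the Coulomb operator $h$ are $-1/(4K^2)$, where $K=j+\nu+\frac12$ and $j=0,1,2,\dots$ Its eigenfunctions and their mean radii are
$$
v=y^{\nu+1/2}e^{-y/(2K)}L_j^{(2\nu)}(y/K),\qquad \langle y\rangle=3K^2-\nu^2+\tfrac14.
$$
Put $\beta_j=\pi^2\left(1-\frac1{4K^2}\right)$ and $B_j=\beta_jb^2+2b(1-\langle y\rangle)$.

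The functions $\varphi_i=y^{i+\nu+1/2}e^{-y/(2K)}$ satisfy
$$
y\left(h+\frac1{4K^2}\right)\varphi_i=\frac{i-j}{K}\varphi_i-i(i+2\nu)\varphi_{i-1}. \tag{22}
$$
On the span of $\varphi_0,\dots,\varphi_{j+2}$, this triangular map has a range of codimension one. By the symmetry of $h$, the range consists of those $g$ with $\int vg\,dy/y=0$. Hence the span contains a solution $v_1$ of
$$\left(h+\frac1{4K^2}\right)v_1=(y-\langle y\rangle)v.$$

Let $u=v+2v_1/(\pi^2b)$, cut off smoothly near $r_1$. The cutoff error is exponentially small, and (21) gives $\|-u''+(V-B_j)u\|\le C\|u\|$. For each fixed $j$, the problem on $(r_1,\pi)$ therefore has an eigenvalue $B_j+O(1)$.

To exclude other eigenvalues, choose $\beta\in(R_1^2,r_1^2)$ with no $\beta_j$ in $(R_1^2,\beta]$. Split $(r_1,\pi)$ as in (17) into the parts $x>\varepsilon$ and $x<2\varepsilon$. On the first part, $V\ge r_1^2b^2-C_\varepsilon b$, so it has no level below $\beta b^2+C_\varepsilon$. On the second part,
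$$V\ge b^2(\pi^2-4\pi\varepsilon)+\frac{\nu^2-\frac14}{x^2}-\frac{\pi b}{x}-Cb,$$
so its $j$-th level is at least $(\beta_j-4\pi\varepsilon)b^2-Cb$. For small fixed $\varepsilon$ and large $b$, it follows that
$$N_{(r_1,\pi)}(\beta b^2)\le\#\{j:\beta_j\le R_1^2\}.$$
The levels already constructed exhaust this count.

*Step 4: combining the counts.* Let $N_*$ be the counting function of the $A_n$ with $c_n\le R_1^2b^2$ together with the $B_j$ with $\beta_j\le R_1^2$. All these numbers are nonnegative for large $b$. Steps 1–3 give
$$N_*(\mu-C)\le N(\mu)\le N_*(\mu+C)\qquad(\mu\le R'^2b^2),$$
which proves the following.

**Result 3.** *Fix $\nu\ge0$ and $0<R_0<R_1<\pi$. Define*
$$
A_n=c_n-2b\sum_{i\ge1}\left[\left(1-\frac{c_n}{i^2\pi^2b^2}\right)^{-1/2}-1\right], \tag{23}
$$
$$
B_j=\pi^2b^2\left[1-\frac1{(2j+2\nu+1)^2}\right]-2b\left[3(j+\nu)(j+\nu+1)-\nu^2\right], \tag{24}
$$
*for $c_n\le R_1^2b^2$ and $\beta_j\le R_1^2$. List these numbers together, with multiplicity, as $\lambda_0\le\lambda_1\le\cdots$. There are constants $C$ and $b_0$, depending only on $\nu,R_0,R_1$, such that for $b\ge b_0$*
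$$|\mu_i-\lambda_i|\le C$$
*whenever $\mu_i$ or $\lambda_i$ is at most $R_0^2b^2$.*

The energies follow from (2). Equation (23) gives the range of validity of (3) for the oscillator ladder. Since $R^2/6\le S(R)\le CR^2$, the correction is small compared with the spacing $4b$ exactly when $n=o(b)$.

The series (24) has no counterpart in (3). It depends on the angular deficit through $2j+2|m|/\alpha+1$. For $j=m=0$ it gives $B_0=0$, in agreement with Result 1.

For fixed $n$ we can go one order further. With $s=br^2$, we have on $r\le1$
$$V=V_c+\frac{\nu^2-1-s}{3}+O\!\left(\frac{s+s^2}{b}\right).$$
Multiplication by $s$ couples the $n$-th conical eigenfunction only to itself and its two neighbours, and $\langle s\rangle=2n+\nu+1$. The first-order corrected eigenfunction, cut off near $r=1$, therefore leaves a residual $O(1/b)$. Result 3 identifies the level, so
$$
\mu_{n'}=4b\left(n+1+\frac\nu2\right)+\frac{\nu^2-\nu-2n-2}{3}+O(1/b), \tag{25}
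$$
where $n'=n$ for $m\neq0$ and $n'=n+1$ for $m=0$.

### 3.2 Eigenvalue Solution above the Threshold

Fix $\delta>0$, on which constants may now depend. Let $\mu=\kappa^2$ be large, with $\tau:=b/\kappa\le1/(\pi+\delta)$. Put
$$
p=\sqrt{1-\tau^2r^2},\qquad g=1+r\cot r,\qquad \eta=\frac{\pi\tau}{2p(\pi)}=\frac{\pi b}{2\sqrt{\mu-\pi^2b^2}}.
$$

*Step 1: a model phase.* Suppose that $w\sim Y^{\nu+1/2}$ is the regular solution of
$$
w_{YY}+\left[1+\frac{2\eta}{Y}-\frac{\nu^2-\frac14}{Y^2}+\epsilon\right]w=0,\qquad|\epsilon|\le\frac C{\kappa^2}+\frac{C\tau}{\kappa Y}. \tag{26}
$$
By Sturm comparison, its Prüfer angle lies between those of the two equations in which $\epsilon$ is replaced by plus or minus its bound. The comparison holds from $Y=0$ because the Wronskian of two regular solutions vanishes there.

These two equations are Coulomb equations, with wave number $1+O(\kappa^{-2})$ and parameter $\eta+O(\tau/\kappa)$. The large-argument form of their regular Whittaker solutions [14] gives, for $Y\asymp\kappa$,
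$$
\theta=Y+\eta\ln2Y-\arg\Gamma\!\left(\nu+\tfrac12+i\eta\right)-\frac{\pi\nu}2+\frac\pi4+O\!\left(\frac{1+\tau\ln\kappa}{\kappa}\right). \tag{27}
$$
Here $\theta(0)=0$, and $\arg\Gamma$ is continuous in $\eta$ and zero at $\eta=0$. No further multiple of $\pi$ occurs. At $\eta=0$ this follows because the $i$-th positive zero of $J_\nu$ is $(i+\frac\nu2-\frac14)\pi+o(1)$, and for other $\eta$ it follows by continuity. Formula (27) also holds when $\eta$ is replaced by $0$ in (26).

*Step 2: the half $r\le\pi/2$.* Take
$$y=\int_0^r\left(\kappa p-\frac{\tau g}{2p}\right)dr.$$
Then $y'^2=\kappa^2p^2-\kappa\tau g+O(1)$. Since $y$ is odd, $(y'/y)^2=r^{-2}+O(1)$. The derivative term in (6) is bounded. Thus (6) has the form (26), with $0$ in place of $\eta$.

*Step 3: the half $x\le\pi/2$.* With $p$ and $g$ evaluated at $r=\pi-x$, take
$$
Y=\kappa P+\Sigma,\qquad P=\int_0^xp\,dx,\qquad \Sigma=-\int_0^x\left(\frac{\tau g}{2p}+\frac{\eta p}{P}\right)dx.
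$$
The two poles at $x=0$ cancel by the choice of $\eta$. So $\Sigma$ is smooth, and it and its derivatives are $O(\tau)$. Expanding gives
$$
Y_x^2\left(1+\frac{2\eta}Y\right)=\kappa^2p^2-\kappa\tau g+O(\tau^2/x),\qquad \left(\frac{Y_x}{Y}\right)^2=\frac1{x^2}+O(\tau/x).
$$
The derivative term is again bounded, and (6) has the form (26).

*Step 4: matching.* At $r=\pi/2$, both $y'$ and $Y_x$ equal $\kappa p(\pi/2)+O(1)$. The two Prüfer angles therefore agree, up to $O(1/\kappa)$, with those defined by $\tan\theta=\pm\kappa p\,u/u'$, counted from the respective axes. For an eigenfunction with $n$ zeros, the latter two angles add up to $(n+1)\pi$.

We insert (27) for both halves and use
$$\int_0^{\pi/2}\left(\frac1x-\frac pP\right)dx=\ln\frac{\pi\,p(\pi)}{2P(\pi/2)},$$
where $p(\pi)$ is the value at $r=\pi$. The logarithms of $P(\pi/2)$ cancel, and we obtain the following.

**Result 4.** *Fix $\nu\ge0$ and $\delta>0$. Uniformly in $b\ge0$, every sufficiently large level $\mu=\mu_n\ge(\pi+\delta)^2b^2$ satisfies*
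$$
\begin{aligned}
&\int_0^\pi\left[\sqrt{\mu-b^2r^2}-\frac{b(1+r\cot r)}{2\sqrt{\mu-b^2r^2}}-\frac{\eta}{\pi-r}\right]dr+\eta\ln\left(2\pi\sqrt{\mu-\pi^2b^2}\right)\\
&\qquad-\arg\Gamma\!\left(\nu+\tfrac12+i\eta\right)=\pi\left(n+\nu+\tfrac12\right)+O\!\left(\frac1{\sqrt\mu}+\frac{b\ln\mu}{\mu}\right).
\end{aligned} \tag{28}
$$

For fixed $b$, the left side equals $\pi\kappa+\frac{\pi b}{2\kappa}\ln\kappa+O(1/\kappa)$. As $n\to\infty$, therefore,
$$
E_{n,m}^2=M^2+k^2+2\Lambda\left[\left(n+\frac{|m|}\alpha\right)\left(n+\frac{|m|}\alpha+1\right)-M\omega\ln n+O(1)\right]. \tag{29}
$$
Thus $E^2$ grows quadratically in $n$, whereas (3) predicts linear growth. The oscillator coupling lowers the high levels below their free values, because the attraction of the second axis outweighs the confining term.

## 4 Conclusions

We have determined the spectrum of the Klein-Gordon oscillator in the magnetic universe (1) without the small-radius approximation.

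In Section 2 we obtained an exact quantization condition, the exact ground state, and a level count that is uniform in all parameters. At the threshold, the conical spectrum falls short by a number of levels of order $(M\omega)^{1/4}$ in each angular sector.

In Section 3 we obtained explicit formulas on both sides of the threshold. The formula of [9] is the leading term of one of two families of levels. The second family is bound to the axis $r=\pi$. It arises because the coupling $X_r=r$ does not vanish there, and it would change under a different choice of coupling.

We have not computed numerical values for the error constants. The formulas of Section 3 do not cover the region $\mu/b^2\to\pi^2$, or angular numbers that grow with $b$ or $\mu$. Results 1 and 2 hold in those regimes as well.

## Data Availability Statement

The work is analytical and uses no data or numerical computation.

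## References

[1] W. B. Bonnor, Proc. Phys. Soc. A **67**, 225 (1954).

[2] M. A. Melvin, Phys. Lett. **8**, 65 (1964).

[3] M. Moshinsky and A. Szczepaniak, J. Phys. A **22**, L817 (1989).

[4] S. Bruce and P. Minning, Nuovo Cimento A **106**, 711 (1993).

[5] M. Žofka, Phys. Rev. D **99**, 044058 (2019).

[6] L. G. Barbosa and C. C. Barros Jr., *Scalar bosons in Bonnor-Melvin-Λ universe: exact solution, Landau levels and Coulomb-like potential*, arXiv:2310.04883.

[7] O. Mustafa and A. Guvendi, *Quantum confinement of scalar bosons in the Bonnor-Melvin spacetime: uniform magnetic field and rainbow gravity effects*, arXiv:2510.14789.

[8] F. A. Cruz Neto and L. B. Castro, *Scalar and vector bosons in a Bonnor-Melvin-Λ spacetime: an exact Duffin-Kemmer-Petiau analysis*, arXiv:2607.09997.

[9] F. Ahmed and A. Bouzenada, *Quantum dynamics of spin-0 particles in a cosmological space-time*, arXiv:2401.01354.

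[10] L. G. Barbosa and C. C. Barros Jr., *Klein-Gordon oscillator subject to a Coulomb-type potential in Bonnor-Melvin universe with a cosmological constant*, arXiv:2311.11148.

[11] L. B. Castro, A. E. Obispo and A. G. Jirón, *Charged scalar bosons in a Bonnor-Melvin-Λ universe at conical approximation*, arXiv:2405.09471.

[12] H.-D. Niessen and A. Zettl, Proc. London Math. Soc. (3) **64**, 545 (1992).

[13] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics 1258 (Springer, 1987).

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[15] R. E. Langer, Phys. Rev. **51**, 669 (1937).

[16] D. R. Yafaev, *The semiclassical limit of eigenfunctions of the Schrödinger equation and the Bohr-Sommerfeld quantization condition, revisited*, arXiv:1009.1378.

[17] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[18] S. C. Miller and R. H. Good, Phys. Rev. **91**, 174 (1953).
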